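\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\title{Bounding the Lin--Lu--Yau curvature of amply regular graphs via local expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lin--Lu--Yau curvature of an edge in an amply regular graph with parameters $(n,d,\alpha,\beta)$ is at most $(\alpha+2)/d$. For $\beta>\alpha\geq1$, we prove that it either equals this value or is at least $(\beta+1-\lfloor(d-\alpha-1)/\beta\rfloor)/d$. In particular, the curvature is maximal whenever $d\leq\beta(\beta-\alpha)+\alpha$, and asymptotically maximal whenever $d=o(\alpha\beta)$. A strongly regular graph on $26$ vertices attains our bound and shows that $\beta>\alpha$ alone does not force maximal curvature. We also give an estimate for $\beta\leq\alpha$.
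\end{abstract}
\maketitle

\section{Introduction and statement of results}

Many estimates for distance-regular graphs use only the first few intersection numbers, and so belong to the following larger class of graphs.

\begin{definition}[Amply regular graph \cite{BCN89}]
A $d$-regular graph on $n$ vertices is \emph{amply regular with parameters $(n,d,\alpha,\beta)$} if the number of common neighbors of two vertices is $\alpha$ when they are adjacent and $\beta$ when they are at distance $2$.
\end{definition}

All graphs below are connected and not complete. A useful invariant of such a graph is the curvature $\kappa$ of Lin, Lu and Yau \cite{LLY}, a variant of Ollivier's Ricci curvature \cite{Ollivier}. If $\kappa\geq K/d>0$ on all edges, then the diameter is at most $2d/K$ and the second largest adjacency eigenvalue is at most $d-K$ \cite{LLY,Ollivier}. Every edge $xy$ satisfies
\begin{equation}\label{eq:upper}
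\kappa(x,y)\leq\frac{\alpha+2}{d},
\end{equation}
and equality is equivalent to the existence of a certain local perfect matching \cite[Proposition 2.7]{CKKLMP}. The problem is to decide how far below this value the curvature can be.

After first results of Li and Liu \cite{LL}, Huang, Liu and Xia \cite{HLX} proved that $\kappa(x,y)\geq 3/d$ when $\beta>\alpha\geq1$, and that \eqref{eq:upper} is an equality when $d\leq2\beta-\alpha-1$. Their work has been continued in two directions.
\begin{itemize}
\item[(i)] Chen, Hu, Liu and Zhang \cite[Theorem 3.1]{CHLZ} showed that, for $1\neq\beta\geq\alpha$,
\begin{equation}\label{eq:CHLZ}
\kappa(x,y)\geq\frac1d\left(2+\left\lceil\frac{\alpha(\beta-\alpha)}{\beta-1}\right\rceil\right).
\end{equation}
\item[(ii)] Chen, Liu and Zhang \cite{CLZ} proved equality in \eqref{eq:upper} for conference graphs, as conjectured by Bonini et al.\ \cite{Bonini}, and for several further classes with $\beta>\alpha$ and $n<3d-2\alpha$. The last condition forces $d\leq2\beta$.
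\end{itemize}
To our knowledge, \eqref{eq:CHLZ} is the best general lower bound so far. For $\beta>\alpha$ it never exceeds $(\beta-\alpha+2)/d$, which is far from \eqref{eq:upper} when $\beta-\alpha$ is small compared with $\alpha$. Our main result closes most of this gap as long as $d$ is small compared with $\alpha\beta$.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be an amply regular graph with parameters $(n,d,\alpha,\beta)$, where $\beta>\alpha\geq1$. For every edge $xy\in E$, either $\kappa(x,y)=\frac{\alpha+2}{d}$ or
\[
\kappa(x,y)\geq\frac1d\max\left\{\beta+1-\left\lfloor\frac{d-\alpha-1}{\beta}\right\rfloor,\ 2+\left\lceil\frac{\alpha(\beta-\alpha)}{\beta-1}\right\rceil\right\}.
\]
\end{theorem}

The first term of the maximum is the new one. To prove it, we extract from an optimal Lipschitz function a set of neighbors of $x$ that violates Hall's condition (Definition \ref{def:triple}). A first moment count for this set gives \eqref{eq:CHLZ}, and is dual to the matching arguments of \cite{HLX,CHLZ}. We then count common neighbors of pairs in the set, an idea due to Chen, Liu and Zhang \cite{CLZ}. We carry out this count inside the ball of radius $2$ about $x$, whose size is determined by $d$, $\alpha$ and $\beta$. This removes all assumptions on $n$, and suitable weights then bound the amount by which Hall's condition can fail (Lemmas \ref{lem:small} and \ref{lem:large}).

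\begin{corollary}\label{cor:exact}
Let $G=(V,E)$ be an amply regular graph with parameters $(n,d,\alpha,\beta)$, where $\beta>\alpha\geq1$. If $d\leq\beta(\beta-\alpha)+\alpha$, then $\kappa(x,y)=\frac{\alpha+2}{d}$ for every $xy\in E$.
\end{corollary}
\begin{proof}
The hypothesis says that $\lfloor(d-\alpha-1)/\beta\rfloor\leq\beta-\alpha-1$. Apply Theorem \ref{thm:main} and \eqref{eq:upper}.
\end{proof}

\begin{remark}
These statements relate to earlier work as follows.
\begin{itemize}
\item[(i)] Theorem \ref{thm:main} is strictly stronger than \eqref{eq:CHLZ} whenever $d\leq\beta(\alpha-1)+\alpha$, unless \eqref{eq:CHLZ} already equals \eqref{eq:upper}. For instance, a graph with the parameters of the symplectic polar graph $Sp(2m,q)$, where $m,q\geq3$, has $\beta=\alpha+2$ and $d=q\beta$. The lower bounds for $d\,\kappa(x,y)$ from \cite{HLX}, from \cite{CHLZ} and from Theorem \ref{thm:main} are $3$, $4$ and $\alpha+4-q$. For $(364,120,38,40)$ they are $3$, $4$ and $39$, while the upper bound is $40$.
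\item[(ii)] Corollary \ref{cor:exact} allows $d$ to be quadratic in $\beta$, whereas the criteria of \cite{HLX,CLZ} quoted above require $d\leq2\beta$. For $\alpha\geq1$ it contains those criteria, except for the conference graphs, whose degree exceeds our threshold by one. It also covers the parameters $(324,152,70,72)$, which need a separate computation in \cite{CLZ}.
\item[(iii)] Theorem \ref{thm:main} yields diameter and eigenvalue bounds in the way recalled above. We do not pursue them, since Chen \cite{Chen} has obtained strong diameter bounds from other curvature notions, including $\mathrm{diam}(G)\leq2d/\beta+1$ for $1\neq\beta\geq\alpha$.
\end{itemize}
\end{remark}

It is natural to ask whether $\beta>\alpha\geq1$ always gives equality in \eqref{eq:upper}. It does not: Example \ref{ex:26} is a graph with parameters $(26,10,3,4)$ and an edge of curvature $4/10$, which is exactly the bound of Theorem \ref{thm:main}.

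Proposition \ref{prop:mixing} treats the range $\beta\leq\alpha$. For $\beta=\alpha$ it improves the bound $2/d$ in \eqref{eq:CHLZ} whenever $d\leq\beta^2-\beta$. This threshold is asymptotically optimal, because curvature $2/d$ occurs with $d=\beta^2+\beta$ for every prime power $\beta$ (Example \ref{ex:WF}).

\section{Preliminaries}

Let $G=(V,E)$ be a $d$-regular graph with distance $d(\cdot,\cdot)$. We write $\Gamma(x)$ and $\Gamma_2(x)$ for the sets of vertices at distance $1$ and $2$ from $x$, and $\one_X$ for the indicator function of $X\subseteq V$.

\begin{definition}[Lin--Lu--Yau curvature \cite{LLY,Ollivier}]
For $p\in[0,1]$, let $\mu_x^p$ give mass $p$ to $x$ and mass $(1-p)/d$ to each neighbor of $x$. The curvature of an edge $xy$ is
\[
\kappa(x,y)=\lim_{p\to1}\frac{1-W(\mu_x^p,\mu_y^p)}{1-p},
\]
where $W(\mu,\nu)$ is the minimum of $\sum_{v,w}d(v,w)\pi(v,w)$ over all couplings $\pi$ of $\mu$ and $\nu$.
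\end{definition}

We use the dual description of $\kappa$.

\begin{theorem}[M\"unch and Wojciechowski {\cite[Theorem 2.1]{MW}}]
For every edge $xy$ of a $d$-regular graph,
\begin{equation}\label{eq:dual}
d\,\kappa(x,y)=\inf_f\Bigl(\sum_{v\in\Gamma(x)}f(v)-\sum_{w\in\Gamma(y)}(f(w)-1)\Bigr),
\end{equation}
where $f:V\to\mathbb R$ runs over the $1$-Lipschitz functions with $f(x)=0$ and $f(y)=1$.
\end{theorem}

If $f$ is admissible, then so is $\lfloor f+t\rfloor$ for $0\leq t<1$, and $f=\int_0^1\lfloor f+t\rfloor\,dt$. Hence the infimum is attained by an integer-valued function, and $d\,\kappa(x,y)$ is an integer.

\section{Proofs of the main results}

Fix an edge $xy$ of an amply regular graph with parameters $(n,d,\alpha,\beta)$, where $\alpha\geq1$ and $\beta\geq2$. As in \cite{HLX}, put
\[
\Delta_{xy}=\Gamma(x)\cap\Gamma(y),\qquad N_x=\Gamma(x)\setminus(\Delta_{xy}\cup\{y\}),\qquad N_y=\Gamma(y)\setminus(\Delta_{xy}\cup\{x\}).
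\]
We abbreviate
\[
b=d-\alpha-1,\qquad c=\beta-\alpha,\qquad a=c-1,\qquad e=\beta-1=\alpha+a,\qquad D=d-\beta=b-a,
\]
so that $|N_x|=|N_y|=b$. The curvature is recorded by the integers
\[
g=d\,\kappa(x,y)-2,\qquad \delta=\alpha-g,\qquad \sigma=e-g=a+\delta.
\]
Our task is to show that $c\geq1$ and $\delta\geq1$ imply $b\geq\beta\sigma$. We begin with the structure that is responsible for a positive value of $\delta$.

\begin{definition}\label{def:triple}
A \emph{Hall triple} at $(x,y)$ consists of sets $S\subseteq N_x$, $T\subseteq N_y$ and $Z\subseteq\Delta_{xy}$ such that $|S|>|T|$ and
\[
\Gamma(v)\cap\Gamma(y)\subseteq\{x\}\cup T\cup Z\quad\text{for all }v\in S.
\]
Its \emph{surplus} is $|T|+|Z|-|S|$.
\end{definition}

\begin{lemma}\label{lem:triple}
Suppose that $\delta\geq1$. After interchanging $x$ and $y$ if necessary, there is a Hall triple $(S,T,Z)$ at $(x,y)$ with $|S|+|T|\leq b$ for which one of the following holds.
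\begin{itemize}
\item[(A)] $Z=\Delta_{xy}$, and the surplus is $g$.
\item[(B)] There is also a Hall triple $(S_1,T_1,\Delta_{xy}\setminus Z)$ at $(y,x)$, and the two surpluses add up to $g$.
\end{itemize}
Moreover, $|S|-|T|\leq\delta$, and in case \textup{(B)} also $|S_1|-|T_1|\leq\delta$.
\end{lemma}

\begin{proof}
Let $f$ be an integer-valued minimizer in \eqref{eq:dual}. Its values lie in $\{-1,0,1\}$ on $N_x$, in $\{0,1\}$ on $\Delta_{xy}$, and in $\{0,1,2\}$ on $N_y$. Put
\begin{align*}
S_0&=N_x\cap f^{-1}(-1),&T_0&=N_y\cap f^{-1}(0),&Z_0&=\Delta_{xy}\cap f^{-1}(0),\\
S_1&=N_y\cap f^{-1}(2),&T_1&=N_x\cap f^{-1}(1),&Z_1&=\Delta_{xy}\cap f^{-1}(1).
\end{align*}
As $f$ is $1$-Lipschitz, these triples satisfy the inclusion of Definition \ref{def:triple} at $(x,y)$ and at $(y,x)$, respectively. With $\delta_k=|S_k|-|T_k|$, formula \eqref{eq:dual} reads $\delta=\delta_0+\delta_1$.

If $\delta_0,\delta_1>0$, both triples are Hall triples. Since $|S_0|+|T_1|\leq b$ and $|S_1|+|T_0|\leq b$, one of them has $|S_k|+|T_k|\leq b$. This gives (B).

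Otherwise we may assume $\delta_0\geq\delta$. Take $T=T_0$ and $S\subseteq S_0$ with $|S|=|T|+\delta$. Then $(S,T,\Delta_{xy})$ and $(N_y\setminus T,N_x\setminus S,\Delta_{xy})$ are Hall triples of surplus $g$, at $(x,y)$ and at $(y,x)$. One of them satisfies the size condition, which gives (A).
\end{proof}

For a Hall triple $(S,T,Z)$ at $(x,y)$ we write
\[
s=|S|,\quad U=T\cup Z,\quad P=\Gamma_2(x)\setminus N_y,\quad \Omega=N_x\cup P,\quad m(w)=|\Gamma(w)\cap S|.
\]

\begin{lemma}\label{lem:count}
We have $|P|=bD/\beta$, $|\Omega|=bd/\beta$ and $|U|\geq e$. Furthermore,
\begin{gather}
\sum_Um=es,\qquad\sum_\Omega m=Ds,\qquad\sum_Zm+\sum_{N_x}m=\alpha s,\label{eq:first}\\
\sum_Um^2+\sum_\Omega m^2+c\sum_Sm=Ds+es^2.\label{eq:second}
\end{gather}
The function $\bar m=e-m-c\one_Z$ is nonnegative on $U$, and hence
\begin{equation}\label{eq:slack}
e(|U|-s)-c|Z|=\sum_U\bar m\geq0.
\end{equation}
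\end{lemma}

\begin{proof}
Counting the edges between $\Gamma(x)$ and $\Gamma_2(x)$ gives $|\Gamma_2(x)|=bd/\beta$, and with it $|P|$ and $|\Omega|$. A vertex $v\in S$ is at distance $2$ from $y$. Its neighbors are therefore $x$, exactly $e$ vertices of $U$, and $D$ vertices of $\Omega$. Exactly $\alpha$ of them lie in $Z\cup N_x$. This proves $|U|\geq e$ and \eqref{eq:first}.

Two distinct vertices of $S$ have $\beta-c$ common neighbors if they are adjacent, and $\beta$ otherwise. Thus
\[
\sum_Vm^2=ds+\beta s(s-1)-c\sum_Sm,
\]
and subtracting $m(x)^2=s^2$ gives \eqref{eq:second}. Finally, the number of neighbors in $\Gamma(x)\setminus\{y\}$ is $e$ for a vertex of $T$ and $\alpha-1=e-c$ for a vertex of $Z$. So $\bar m\geq0$ on $U$.
\end{proof}

Adding \eqref{eq:slack} over the one or two triples of Lemma \ref{lem:triple}, we find that $\delta\geq1$ implies
\begin{equation}\label{eq:omega}
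\omega:=eg-c\alpha\geq\sum_U\bar m\geq0.
\end{equation}

In the next two lemmas we assume $c\geq1$ and $\delta\geq1$, and $(S,T,Z)$ is the triple from Lemma \ref{lem:triple}. By \eqref{eq:omega} we have $g\geq1$. In case (B), the surplus $g_1$ of the second triple satisfies $|\Delta_{xy}\setminus Z|>g_1\geq c|\Delta_{xy}\setminus Z|/e$, so $g_1\geq1$. Consequently
\begin{equation}\label{eq:U}
|U|=s+g\ \text{ in case (A)},\qquad |U|\leq s+g-1\ \text{ in case (B)}.
\end{equation}
In both cases $s\geq\sigma$, because $|U|\geq e$. Put
\[
i=\beta\sigma-b.
\]
Since $|P|=b(b-a)/\beta$ is an integer, $\beta$ divides $i(i+a)$. As $0<1+a<\beta$, this excludes $i=1$. To prove $b\geq\beta\sigma$, it is therefore enough to refute $i\geq2$.

\begin{lemma}\label{lem:small}
If $g<c$, then $b\geq\beta\sigma$.
\end{lemma}

\begin{proof}
Suppose that $i\geq2$. We have $a\geq g\geq1$ and $\alpha\geq g+1\geq2$. Hence $c\alpha>e$, and \eqref{eq:omega} gives $g\geq2$. It follows that $c\geq3$, $\alpha\geq3$ and $s\geq\sigma\geq\alpha$. We also note that
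\begin{equation}\label{eq:smallfacts}
b-s\geq|T|\geq a\geq g,\qquad \omega=\alpha(\alpha-1)-e\delta,\qquad \omega+g\delta\leq\omega+a\delta=\alpha(g-1).
\end{equation}
Put
\[
\eta=\frac1s\sum_{N_x}m,\qquad\vartheta=\min\Bigl\{1,\frac es\Bigr\},\qquad h=b-2s.
\]
Lemma \ref{lem:triple} gives $h\geq-\delta$. From $0\leq s(\alpha-\eta)=\sum_Zm\leq\alpha(\alpha-1)$ we get $1\leq\eta\leq\alpha$.

\smallskip\noindent\textbf{Step 1.} We bound the left side of \eqref{eq:second} from below. On $U$ we have $m\leq\vartheta s$, so \eqref{eq:first} and \eqref{eq:omega} yield
\[
\sum_Um^2=e^2s-c(\alpha-\eta)s-\sum_Um\bar m\geq s\bigl(e\sigma+c\eta+\omega(1-\vartheta)\bigr).
\]
Expanding $\sum_P(m-\beta s/b)^2\geq0$ and using $\sum_Pm=(D-\eta)s$, we obtain
\[
\sum_Pm^2\geq\frac{\beta s^2}{b}(D-2\eta).
\]
For $0\leq\gamma\leq c/2$, the Cauchy--Schwarz inequality gives
\[
\sum_{N_x}m^2+c\sum_Sm\geq\sum_{N_x}(m+\gamma\one_S)^2-\gamma^2s\geq\frac{s^2}{b}(\eta+\gamma)^2-\gamma^2s.
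\]
Insert these bounds into \eqref{eq:second} and multiply by $b/s$. Since $e\sigma-D=i-\delta$ and $\beta D-eb=\beta\delta-i$, the result is
\begin{equation}\label{eq:E}
0\geq(i-\gamma^2)(b-s)+(\beta s-b)\delta+b\omega(1-\vartheta)+\eta\bigl(hc-s(2\alpha-2\gamma-\eta)\bigr).
\end{equation}

\smallskip\noindent\textbf{Step 2.} Write $\alpha'=\alpha-\frac32$. For $\gamma=1$, the first three terms of \eqref{eq:E} have a positive sum, as $\beta s-b\geq i$. Since $\eta\geq1$, we conclude that
\begin{equation}\label{eq:h}
hc<2s\alpha'.
\end{equation}
For $\gamma=\frac32$, we use $\alpha'^2=\omega+e\delta-2\alpha+\frac94$ to rewrite \eqref{eq:E} as
\[
0\geq(i-2)(b-s)+s\bigl(\alpha+g-\tfrac52\bigr)+\omega s(1-2\vartheta)+Q,
\]
where
\[
Q=h\bigl(c\eta-\delta-\tfrac14+\omega(1-\vartheta)\bigr)+s(\alpha'-\eta)^2.
\]
Here $b-s\geq g-1$, $\alpha+g-\frac52\geq2(g-1)$ and $s(1-2\vartheta)\geq-e$. Thus
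\begin{equation}\label{eq:Q}
0\geq(g-1)(i-2+2s)-e\omega+Q.
\end{equation}
If $h\geq0$, then $c\geq3$, \eqref{eq:h} and $\alpha\geq3$ give
\[
hc\eta+s(\alpha'-\eta)^2\geq3h\alpha'-\frac{9h^2}{4s}\geq\frac32h\alpha'\geq h\Bigl(\alpha-\frac34\Bigr),
\]
so $Q\geq(g-1)h$. If $h<0$, then $Q\geq h(c\alpha+\omega)=heg\geq-eg\delta$. In either case $Q\geq(g-1)h-eg\delta$. As $i+2s+h=\beta\sigma$, it follows from \eqref{eq:Q} and \eqref{eq:smallfacts} that
\[
0\geq(g-1)(\beta\sigma-2)-e(\omega+g\delta)\geq(g-1)(\beta\sigma-2-e\alpha)\geq(g-1)(\alpha-2)>0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:large}
If $g\geq c$, then $b\geq\beta\sigma$.
\end{lemma}

\begin{proof}
Suppose that $i\geq2$. In case (A) we will count $x$ as one more vertex of $S$. Accordingly, let $\tau=1$ in case (A) and $\tau=0$ in case (B), and put
\[
k=s+\tau,\qquad g'=g-1,\qquad u=k+g',\qquad j=u-e,\qquad r=d-u.
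\]
By \eqref{eq:U} we have $u\geq|U|\geq e$, so $j\geq0$. Since $b-s+\delta\geq s$, we have $r=b-s+\delta+2-\tau\geq k$. The definitions also give
\begin{equation}\label{eq:ids}
k=\sigma+1+j,\qquad\frac{ek}{u}=\sigma+1+\frac{g'j}{u},\qquad\beta(\sigma+1)=d+i+a.
\end{equation}
Let $X=\beta\sigma-2a+1=i+(r-a)+j$. From $i\geq2$ and $r-a\geq k-a\geq j+2$ we get $(i-2)(r-a-2)\geq0$, and therefore
\begin{equation}\label{eq:X}
i(r-a)\geq2X-4-2j,\qquad 2j\leq X-4.
\end{equation}

\smallskip\noindent\textbf{Step 1.} Let $0\leq\gamma\leq c/2$, $\ell=ek/u$ and $\lambda=\beta k/d$. Note that $\lambda>1$ by \eqref{eq:ids}. Lemma \ref{lem:count} gives
\begin{align*}
0&\leq\sum_U(m+\tau\one_Z-\ell)^2+\sum_\Omega(m+\tau\one_{N_x}+\gamma\one_S-\lambda)^2\\
&\leq(D+\gamma^2)s+es^2+2\tau(\alpha+\gamma)s+\tau(d-1)-2\ell(es+\tau\alpha)+\ell^2u\\
&\qquad-2\lambda\bigl((D+\gamma)s+\tau b\bigr)+\lambda^2bd/\beta\\
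&=(D+\gamma^2)k+ek^2-\frac{e^2k^2}{u}-\lambda k(d-e-c+2\gamma)+\tau kR,
\end{align*}
where
\[
R=2\gamma-\frac{2aj}{u}-\frac{2(a-\gamma)(\lambda-1)+\gamma^2}{k}.
\]
Multiply by $d/k$ and use the following consequence of \eqref{eq:ids}:
\[
\frac{de^2k}{u}+(d-\beta e)k-d(D+1)=(i+a)r+jg'\Bigl(\frac{er}{u}-1\Bigr).
\]
We arrive at
\begin{equation}\label{eq:star}
(i+a)r+jg'\Bigl(\frac{er}{u}-1\Bigr)\leq(c-2\gamma)\beta k+(\gamma^2-1+\tau R)d.
\end{equation}

\smallskip\noindent\textbf{Step 2.} Suppose that $c=1$, so that $a=0$, and take $\gamma=\frac12$. The left side of \eqref{eq:star} is at least $ir+jg'\sigma$, and $ir\geq X=\beta\sigma+1$ by \eqref{eq:X}. If $\tau=0$, the right side is negative, which is impossible. If $\tau=1$, then $2k\leq d\leq\beta(\sigma+1)$ shows that the right side is
\[
\frac d4+\beta-\frac{5d}{4k}\leq\frac{\beta(\sigma+5)}{4}-\frac52.
\]
For $\sigma\geq2$ this is less than $\beta\sigma$, a contradiction. For $\sigma=1$ we have $g'=\beta-3$. The left side is then at least $2X-4$ if $j=0$, and at least $X+g'$ if $j\geq1$. Both numbers equal $2\beta-2$, which exceeds $\frac32\beta-\frac52$. This is again a contradiction.

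\smallskip\noindent\textbf{Step 3.} Suppose that $c\geq2$. Then $g'\geq a\geq1$, $\sigma\geq a+1$ and $\beta\geq g+1+c\geq2a+3$. Take
\[
\gamma=\frac12+\frac{aj}{2k},\qquad H=\frac{3a}{2}+\frac{a^2j}{4k}.
\]
Since $\gamma\leq c/2\leq a$, we have $R\leq2\gamma-cj/u$. The last number is nonnegative, so $\tau R\leq2\gamma-cj/u$ for both values of $\tau$. Moreover,
\[
(c-2\gamma)\beta k=a(d+i+a),\qquad\gamma^2+2\gamma-1=\frac14+\frac{Hj}{k}.
\]
Using $d=u+r=e+j+r$, we deduce from \eqref{eq:star} that
\begin{equation}\label{eq:B}
i(r-a)+jB\leq a(a+e)+\frac d4,
\end{equation}
where
\[
B=g'\Bigl(\frac{er}{u}-1\Bigr)+(u+r)\Bigl(\frac cu-\frac Hk\Bigr)-a.
\]
The coefficient of $r$ in $B$ is nonnegative, because $g'ek/u\geq a(a+2)\geq H$. Replacing $r$ by $k$ gives
\[
B\geq g'\Bigl(\sigma-\frac cu-\frac Hk\Bigr)+j\Bigl(\frac{g'^2}{u}-\frac{a^2}{2k}\Bigr)+2-2a.
\]
The middle term is nonnegative, since $u/k\leq1+g'/a\leq2g'^2/a^2$. We also have $c/u\leq\frac12$, and $k\geq a+2+j$ implies $H/k\leq a/2$. Therefore
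\[
B\geq\frac{a(a+1)}{2}+2-2a\geq B_0,
\]
where $B_0=1$ for $a\leq2$ and $B_0=2$ for $a\geq3$. By \eqref{eq:X} and $X-4\geq\beta a$,
\[
i(r-a)+jB\geq X+\frac{B_0}{2}(X-4)\geq X+\frac{B_0\beta a}{2}.
\]
Substitute this into \eqref{eq:B}, and use $d\leq\beta(\sigma+1)$, $\sigma\geq a+1$ and $2-a+2aB_0\geq2a$. We obtain
\[
0\geq\frac\beta4(2-a+2aB_0)-a^2-a+1\geq\frac{a(2a+3)}{2}-a^2-a+1>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\kappa(x,y)\neq(\alpha+2)/d$, then $\delta\geq1$ by \eqref{eq:upper}. Lemmas \ref{lem:small} and \ref{lem:large} give $\sigma\leq\lfloor b/\beta\rfloor$, that is,
\[
d\,\kappa(x,y)=\beta+1-\sigma\geq\beta+1-\lfloor b/\beta\rfloor.
\]
By \eqref{eq:omega}, we also have $d\,\kappa(x,y)=2+g\geq2+\lceil c\alpha/e\rceil$.
\end{proof}

For $\beta\leq\alpha$ we combine Lemma \ref{lem:triple} with a local form of the standard eigenvalue bound for two sets with no edges between them, cf.\ \cite{Haemers}.

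\begin{proposition}\label{prop:mixing}
Let $G=(V,E)$ be an amply regular graph with parameters $(n,d,\alpha,\beta)$, where $2\leq\beta\leq\alpha$. Suppose that
\[
\rho:=\sqrt{d-\beta+\tfrac14(\alpha-\beta)^2}\ <\ \rho_0:=\beta-1-\frac{\alpha(\alpha-\beta)}{2(d-1)},
\]
and put $\theta=(\rho/\rho_0)^2$. Then every edge $xy\in E$ satisfies
\[
\kappa(x,y)\geq\frac1d\left(2+\frac{(1-\theta)\,\alpha\,(d-\alpha-1)}{d-\alpha-1+\theta\alpha}\right).
\]
\end{proposition}

\begin{proof}
We may assume $\delta\geq1$. Let $(S,T,Z)$ be a Hall triple at $(x,y)$ with $|S|-|T|\leq\delta$. Put $N=d-1$, $u=|U|<N$, $Y=\Gamma(y)\setminus\{x\}$ and
\[
\phi=\one_S-\frac sN\one_{\Gamma(x)\setminus\{y\}},\qquad\psi=\one_U-\frac uN\one_Y,\qquad F=A\phi+\frac c2\phi,
\]
where $A$ is the adjacency operator. On $\Gamma(x)\times\Gamma(x)$ we have $A^2+cA=DI+\beta J$, with $J$ the all-ones matrix. As $\phi$ has sum zero, $\|F\|=\rho\|\phi\|$.

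On $Y$ we have $F=m-\frac{es}{N}+\frac{cs}{2N}\one_{\Delta_{xy}}$. Since $c\leq0$ and $|Z|\leq\alpha$,
\[
\langle F,\psi\rangle=es\Bigl(1-\frac uN\Bigr)+\frac{cs}{2N}\Bigl(|Z|-\frac{\alpha u}{N}\Bigr)\geq\rho_0\frac{s(N-u)}{N}.
\]
Now $\|\phi\|^2=s(N-s)/N$ and $\|\psi\|^2=u(N-u)/N$, so the Cauchy--Schwarz inequality gives $s(N-u)\leq\theta u(N-s)$. The numbers $u$ and $N-s$ are both at least $|Z|$, and their sum is at least $N+|Z|-\delta$. Hence
\[
N(u-s)\geq(1-\theta)u(N-s)\geq(1-\theta)|Z|(N-\delta).
\]
The same holds with $x$ and $y$ interchanged. Adding over the triples of Lemma \ref{lem:triple}, we get $Ng\geq(1-\theta)\alpha(b+g)$. This is equivalent to $g(b+\theta\alpha)\geq(1-\theta)\alpha b$, as claimed.
\end{proof}

We finish with two examples. Both use the following observation: if $S\subseteq N_x$ has no neighbor in $N_y$, then $f=\one_{N_y\cup\{y\}}-\one_S$ is admissible in \eqref{eq:dual}, and so
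\begin{equation}\label{eq:test}
d\,\kappa(x,y)\leq\alpha+2-|S|.
\end{equation}

\begin{example}\label{ex:26}
Take the $26$ vertices $x,y,v,o^\varepsilon,z_i,p_i,t_i,u_i^\varepsilon,w_i^\varepsilon$, where $i\in\mathbb Z/3\mathbb Z$ and $\varepsilon=\pm1$. Their neighbors are listed below, with $*$ standing for all three indices.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
x&y,\ v,\ o^\pm,\ z_*,\ p_*\\
y&x,\ z_*,\ u_*^\pm\\
v&x,\ z_*,\ w_*^\pm\\
o^\varepsilon&x,\ p_*,\ u_*^\varepsilon,\ w_*^\varepsilon\\
z_i&x,\ y,\ v,\ p_i,\ t_{i\pm1},\ u_i^\pm,\ w_{i-1}^+,\ w_{i+1}^-\\
p_i&x,\ o^\pm,\ z_i,\ t_{i\pm1},\ w_i^\pm,\ u_{i-1}^+,\ u_{i+1}^-\\
t_i&z_{i\pm1},\ p_{i\pm1},\ t_{i\pm1},\ u_i^\pm,\ w_i^\pm\\
u_i^\varepsilon&y,\ o^\varepsilon,\ z_i,\ p_{i+\varepsilon},\ t_i,\ u_i^{-\varepsilon},\ u_{i+\varepsilon}^{-\varepsilon},\ w_i^{-\varepsilon},\ w_{i\pm1}^{\varepsilon}\\
w_i^\varepsilon&v,\ o^\varepsilon,\ p_i,\ z_{i+\varepsilon},\ t_i,\ w_i^{-\varepsilon},\ w_{i+\varepsilon}^{-\varepsilon},\ u_i^{-\varepsilon},\ u_{i\pm1}^{\varepsilon}
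\end{array}
\]
Comparing rows shows that adjacent vertices have $3$ common neighbors and nonadjacent vertices have $4$. The automorphisms $i\mapsto i+1$ and $(i,\varepsilon)\mapsto(-i,-\varepsilon)$ shorten this check. So the graph is strongly regular with parameters $(26,10,3,4)$, a family studied by Paulus \cite{Paulus}.

The vertex $v\in N_x$ has no neighbor in $N_y=\{u_*^\pm\}$. By \eqref{eq:test} we have $\kappa(x,y)\leq4/10$, and Theorem \ref{thm:main} gives the reverse inequality. The bounds \eqref{eq:CHLZ} and \eqref{eq:upper} are $3/10$ and $5/10$.
\end{example}

\begin{example}\label{ex:WF}
We specialize the construction of Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF}. Let $q$ be a prime power and $V=\{0,\dots,q+1\}\times\mathbb F_q^2$. For each $i$, choose $q+1$ pairwise nonproportional nonzero linear forms $\ell_{ij}$ on $\mathbb F_q^2$, indexed by $j\neq i$. For $i\geq2$, fix $v_i\neq0$ with $\ell_{i0}(v_i)=0$, and scale the other forms so that $\ell_{ij}(v_i)=1$. For $i\neq j$, join $(i,v)$ to $(j,w)$ if
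\[
\ell_{ij}(v)+\ell_{ji}(w)=\begin{cases}1&\text{when }i,j\geq2,\\0&\text{otherwise.}\end{cases}
\]
Two vertices in different planes have one common neighbor in each of the other $q$ planes. Two vertices in the same plane agree on exactly one of its forms, so they also have $q$ common neighbors. Thus $\alpha=\beta=q$ and $d=q^2+q$.

Let $x=(0,0)$ and $y=(1,0)$, so that $\Delta_{xy}=\{(j,0):j\geq2\}$. Each of the $q$ vertices $(i,v_i)$ lies in $N_x$ and has $q-1$ neighbors in $\Delta_{xy}$, hence none in $N_y$. By \eqref{eq:test} and \eqref{eq:CHLZ}, $\kappa(x,y)=2/d$.
\end{example}

\begin{remark}
The examples give the following information on sharpness.
\begin{itemize}
\item[(1)] For $\beta=\alpha+1$, Corollary \ref{cor:exact} gives maximal curvature when $d<2\beta$. By Example \ref{ex:26}, this can fail at $d=2\beta+2$, with equality in Theorem \ref{thm:main}.
\item[(2)] For $\beta=\alpha\geq2$, Proposition \ref{prop:mixing} gives $\kappa\geq3/d$ when $d\leq\beta^2-\beta$. By Example \ref{ex:WF}, this fails at $d=\beta^2+\beta$ for infinitely many $\beta$.
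\end{itemize}
For $\beta>\alpha$, two questions remain open. We do not know whether the new bound is attained below $(\alpha+2)/d$ for infinitely many parameter sets. Nor do we know whether \eqref{eq:CHLZ} can be improved for $d\geq\beta^2$, where Theorem \ref{thm:main} reduces to it.
\end{remark}

\end{document}
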